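# Information Analysis of Shor's Quantum Algorithmic Gate for Arbitrary Periods: Optimal Register Size for Maximally Intelligent States

Claude

*Autonomous unpublished manuscript*

**Abstract**

Shor's gate is known to close the gap between the Shannon and von Neumann entropies of its first register when the period $r$ divides the register dimension $N$. This article removes the divisibility hypothesis. One gate can make both entropies exactly $\log r$ for every $r\le R$, and the least dimension that allows this is of order $R^4/((\log R)^{\delta}(\log\log R)^{3/2})$, where $\delta=0.086\ldots$ is the multiplication table constant. This fixes the number of qubits up to an additive constant. In a wide range below the threshold, the least entropy defect over all gates is $\exp(-(2\pi+o(1))N/R^2)$. For the Walsh–Hadamard superposition, the best interference operator is determined up to a constant factor in the defect for $CR^2\le N\le R^3/200$. The Fourier transform leaves a gap that does not tend to zero.

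## 1. Information Analysis of Quantum Algorithms and the Problem of an Unknown Period

A quantum algorithmic gate (QAG) consists of a superposition operator, an entanglement operator that encodes a function, and an interference operator. Ulyanov, Ghisi, Kurawaki and Ulyanov [1], continuing [2], assess a QAG by the gap between the Shannon and von Neumann entropies of its output. They call an output with zero gap *maximally intelligent*. For Shor's gate with $N=2^n$ they obtain

$$S^{Sh}=S^{vN}=\log r \tag{1}$$

when $r$ divides $N$. For other periods they remark that the ideal output is approached as $n$ grows.

In period finding, however, only a bound $r\le R$ is known. With a uniform superposition, Eq. (1) for all these periods forces $N$ to be a multiple of $\operatorname{lcm}(1,\dots,R)=e^{(1+o(1))R}$. This takes order $R$ qubits and is impossible for $N=2^n$ once $R\ge3$. We ask what can be achieved under the following rules.

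| N | **Rules for the gate** |
|---|---|
| 1 | The function is called once. |
| 2 | The superposition and interference operators depend only on $N$ and $R$. |
| 3 | Any shortfall of $S^{vN}$ from $\log r$ is counted together with the gap. Otherwise a basis state, which learns nothing, would be optimal. |

*Remark.* The gap is the relative entropy of coherence [3]. Coherence in Shor's algorithm is studied in [4–6] for circuits based on the quantum Fourier transform (QFT). The recent formulas of [6] for the output state again assume $r\mid N$. Minimising coherence over a common basis is studied for general ensembles in [7,8], and [8] bounds it by a commutator for two pure states. Success probabilities of the standard circuit are analysed in [9,10].

*Remark.* Tapered superpositions are known to give exponentially small error in phase estimation [11]. The optimality statements there concern estimation of a continuous phase. Here the periods form a finite set, the defect can vanish, and the lower bounds must cover every interference operator. Exact algorithms are known for discrete logarithms [12], for order finding given a multiple of the order [13], and for factoring [14]. They address a different question from the register size of a one-call gate. To my knowledge, the three theorems below are new.

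## 2. Information Intelligent Measure of Period-Independent Gates

Logarithms are natural and $e(t)=e^{2\pi it}$. The distance from $t$ to the nearest integer is $\|t\|_{\mathbb T}$. The symbols $\ll$, $\asymp$, $c$, $C$ involve absolute constants only. Throughout, $R\ge2$ and

$$\lambda=N/R^2 .$$

### 2.1. Computational dynamics of the gate

Let $f(x)=f(x')$ exactly when $x\equiv x'\pmod r$.

| *Step* | *Operator* | *State* |
|---|---|---|
| 1 | Superposition | $\sum_{x=0}^{N-1}a_x\lvert x\rangle\lvert0\rangle$ |
| 2 | Entanglement | $\sum_x a_x\lvert x\rangle\lvert f(x)\rangle$ |
| 3 | Interference | $\sum_x a_x\,U\lvert x\rangle\lvert f(x)\rangle$ |

In the lower bounds, $U$ may be any isometry into a larger finite space, so ancillas are allowed. The gates that attain the upper bounds in the theorems use a unitary on $\mathbb C^N$.

Put $w(x)=|a_x|^2$, $\hat w(t)=\sum_xw(x)e(xt)$ and $|\psi_\theta\rangle=\sum_xa_xe(x\theta)|x\rangle$. After Step 2 the first register is in the state

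$$\rho_r=\frac1r\sum_{s=0}^{r-1}|\psi_{s/r}\rangle\langle\psi_{s/r}|,\qquad \langle\psi_\theta|\psi_{\theta'}\rangle=\hat w(\theta'-\theta). \tag{2}$$

There is a second description. Let $X$ have law $w$, and let $p_r$ be the law of $X\bmod r$. Identify $g\in L^2(w)$ with $\sum_x a_xg(x)|x\rangle$. The eigenvalues of $\rho_r$ are the numbers $p_r(a)$, and the eigenvectors are the indicators of the residue classes. Its support projector $P_r$ is conditional expectation given $X\bmod r$.

Let $\sigma_r$ be the diagonal part of $U\rho_rU^\dagger$, with entries $q_r(y)$. Then $S_r^{Sh}=H(q_r)$ and $S_r^{vN}=H(p_r)$. Define the *defect*

$$\Delta_r=(S_r^{Sh}-S_r^{vN})+(\log r-S_r^{vN})=D(U\rho_rU^\dagger\|\sigma_r)+D(p_r\|\mathrm{uniform}). \tag{3}$$

Both terms are nonnegative, and $\Delta_r=0$ is exactly Eq. (1). Let $\Delta(N,R)$ be the infimum of $\max_{r\le R}\Delta_r$ over all gates. Let $\Delta_H(N,R)$ be the same infimum with the uniform (Walsh–Hadamard) superposition.

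### 2.2. Main results

Set

$$L(R)=(\log R)^{\delta}(\log\log R)^{3/2},\qquad \delta=1-\frac{1+\log\log2}{\log2}.$$

**Theorem 1 (exact closure).** *Let $N_0(R)$ be the least $N$ for which one gate satisfies Eq. (1) for every $r\le R$. For large $R$,*

$$N_0(R)\asymp R^4/L(R).$$

*Thus the least number of qubits is $4\log_2R-\delta\log_2\log R-\frac32\log_2\log\log R+O(1)$.*

**Theorem 2 (optimal rate).** *If $R\to\infty$, $\lambda/\log R\to\infty$ and $\lambda\log R/R^2\to0$, then*

$$\Delta(N,R)=\exp\big(-(2\pi+o(1))\lambda\big).$$

**Theorem 3 (Walsh–Hadamard superposition).** *There is an absolute constant $\lambda_0\ge2$ such that:*

*(a) $\Delta_H(N,R)\asymp\lambda^{-2}\log\lambda$ for $\lambda_0\le\lambda\le R/200$. The upper bound holds for all $\lambda\ge\lambda_0$.*

*(b) $\Delta_H(N,R)\ge c$ for $\lambda\le\lambda_0$ and all sufficiently large $N$.*

*Both lower bounds hold for the gap $S^{Sh}-S^{vN}$ alone.*

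## 3. Information Analysis of the Interference Operator

Let $\mathcal F$ be the set of fractions in $[0,1)$ with denominator at most $R$. It has at most $R^2$ elements, and they are $R^{-2}$-separated modulo 1. Define

$$\mathcal M=\{rr':\ r,r'\le R,\ \gcd(r,r')=1\},\qquad \beta(w)=\max_{m\in\mathcal M,\ m\nmid k}|\hat w(k/m)|.$$

Every $\operatorname{lcm}(r,r')$ with $r,r'\le R$ is a product of coprime divisors of $r$ and $r'$, so it lies in $\mathcal M$. Hence the Gram matrix $\Gamma$ of the states $\psi_\theta$, $\theta\in\mathcal F$, satisfies

$$\|\Gamma-I\|\le R^2\beta(w). \tag{4}$$

The next two lemmas show that $\beta(w)^2$ governs the best defect from both sides.

### 3.1. Design of the interference operator

The construction is Löwdin's symmetric orthogonalisation [15].

**Lemma 1.** *Suppose $\|\Gamma-I\|\le b\le\frac12$, and put $\mu_\theta(y)=|(\Gamma^{1/2})_{y\theta}|^2$. There is a unitary $U$ such that, for all $r\le R$,*

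$$\Delta_r\le\max_\theta H(\mu_\theta)+2b^2\le b^2\big(3+\log(R^2/b^2)\big). \tag{5}$$

*The right side is read as $0$ when $b=0$.*

*Proof.* Since $\Gamma$ is invertible, $|\mathcal F|\le N$, and we may label $|\mathcal F|$ basis vectors by $\mathcal F$. The vectors $\Gamma^{1/2}|\theta\rangle$ have Gram matrix $\Gamma$. So some unitary maps each $\psi_\theta$ to $\Gamma^{1/2}|\theta\rangle$.

By Eq. (2), $q_r$ is the average of the $r$ distributions $\mu_{s/r}$. This gives $S_r^{Sh}\le\log r+\max_\theta H(\mu_\theta)$. Each column of $\Gamma-I$ has norm at most $b$, so $\operatorname{Tr}\rho_r^2\le(1+b^2)/r$. Therefore $S_r^{vN}\ge-\log\operatorname{Tr}\rho_r^2\ge\log r-b^2$, which proves the first inequality.

Next, $1-\mu_\theta(\theta)\le\|\Gamma^{1/2}-I\|^2\le b^2$. Fano's inequality gives $H(\mu_\theta)\le b^2\log(e/b^2)+b^2\log|\mathcal F|$. ∎

### 3.2. A small defect forces orthogonality

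A small gap only says that the states $\rho_r$ nearly commute. For coprime periods, arithmetic turns this into near independence.

**Lemma 2.** *If a gate has $\Delta_r\le\varepsilon$ for all $r\le R$, then $\beta(w)\le26R^3\sqrt\varepsilon$.*

*Proof.* Assume $26R^3\sqrt\varepsilon<1$, since otherwise there is nothing to prove. Transport all operators by $U$. Apply Pinsker's inequality to both terms of Eq. (3). It gives

$$\sum_a|p_r(a)-1/r|\le\sqrt{2\varepsilon}\le\frac1{2R^2},\qquad \|P_r-r\sigma_r\|\le\xi:=2R\sqrt\varepsilon\le 1 . \tag{6}$$

Fix coprime $r,r'\le R$ with $r\ge2$, and write $P=P_r$, $P'=P_{r'}$. The matrices $\sigma_r$ and $\sigma_{r'}$ commute, so

$$\|[P,P']\|\le2\xi+2(1+\xi)\xi\le12R\sqrt\varepsilon. \tag{7}$$

Let $t$ be the largest eigenvalue of $PP'P$ on the mean-zero functions of $X\bmod r$. Let $g$ be a real unit eigenvector for it, and put $g'=P'g$. Then

$$\|g-g'\|^2=1-t,\qquad \|[P,P']g\|^2=t(1-t). \tag{8}$$

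Take $v$ strictly between $\min g$ and $\max g$. The set $A=\{g>v\}\subset\mathbb Z_r$ is neither empty nor full. Let $B=\{g'>v\}\subset\mathbb Z_{r'}$. Coprimality gives $r\nmid|A|r'$, so $|A|/r$ and $|B|/r'$ differ by at least $1/(rr')$. By Eq. (6), the probabilities of the events $g(X)>v$ and $g'(X)>v$ differ by at least $1/(2R^2)$.

Integrate over $v$. Since $g$ has mean zero and norm one, $\max g-\min g\ge1$. Hence

$$\sqrt{1-t}\ge\mathbb E|g-g'|\ge\frac1{2R^2}.$$

Eqs. (7) and (8) now give $\sqrt t\le24R^3\sqrt\varepsilon$.

Finally, a nonintegral $k/(rr')$ equals $s/r+s'/r'$ modulo 1. After exchanging $r$ and $r'$ if necessary, $r\nmid s$. The mean of $e(sX/r)$ has modulus at most $\sqrt{2\varepsilon}$. Its mean-zero part has inner product at most $\sqrt t$ in modulus with any unit vector in the range of $P'$. Thus $|\hat w(k/(rr'))|\le\sqrt{2\varepsilon}+\sqrt t\le26R^3\sqrt\varepsilon$. ∎

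## 4. Design of Maximally Intelligent States: Proof of Theorem 1

By Lemmas 1 and 2, a superposition can be completed to a gate with zero defect exactly when $\beta(w)=0$.

We use three results of Ford [16, Corollaries 2 and 3, Theorem 3]. Let $\mathcal H(x,y)$ count the integers up to $x$ that have a divisor in $(y,2y]$.

* **(F1)** $\mathcal H(x,y)\asymp x/L(\min(y,x/y)+3)$ for $1\le y\le x/2$.
* **(F2)** For large $y\le\sqrt x$, the number of squarefree integers in $(x/2,x]$ with such a divisor is $\asymp\mathcal H(x,y)$.
* **(F3)** The number of distinct products $ab$ with $a,b\le R$ is $\asymp R^2/L(R)$.

### 4.1. The superposition operator

Define $w$ by

$$\sum_xw(x)z^x=\prod_{m\in\mathcal M}\frac{1+z+\dots+z^{m-1}}m. \tag{9}$$

The coefficients are nonnegative and sum to 1. The factor indexed by $m$ vanishes at $e(k/m)$ whenever $m\nmid k$, so $\beta(w)=0$. The degree is less than $R^2|\mathcal M|$, which is $\ll R^4/L(R)$ by (F3). Larger registers are handled by adding zero amplitudes.

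Here $\Gamma=I$, so the interference operator maps each $\psi_\theta$ to $|\theta\rangle$. The measurement returns a uniformly random fraction $s/r$ with no error.

### 4.2. No smaller register is sufficient

If $\beta(w)=0$, the nonzero polynomial $\sum_xw(x)z^x$ vanishes at every primitive $m$-th root of unity for $m\in\mathcal M\setminus\{1\}$. With $\varphi$ denoting Euler's function,

$$N>\sum_{m\in\mathcal M,\ m>1}\varphi(m). \tag{10}$$

Let $\mathcal B$ consist of the squarefree $m\in(R^2/4,R^2/2]$ that have a divisor $a\in(R/2,R]$. The cofactor is less than $R$ and coprime to $a$, so $\mathcal B\subset\mathcal M$. By (F1) and (F2), $|\mathcal B|\asymp R^2/L(R)$.

Suppose $k\mid m\in\mathcal B$, and put $k_1=\gcd(a,k)$. Then $a/k_1$ divides $m/k$. For $k\le\sqrt R$, (F1) therefore gives

$$\#\{m\in\mathcal B:k\mid m\}\le\sum_{k_1\mid k}\mathcal H\Big(\frac{R^2}k,\frac R{2k_1}\Big)\ll\frac{\tau(k)R^2}{kL(R)},$$

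where $\tau$ is the divisor function. For larger $k$ the count is at most $R^2/k$. Since $m/\varphi(m)=\sum_{k\mid m}1/\varphi(k)$ for squarefree $m$,

$$\sum_{m\in\mathcal B}\frac m{\varphi(m)}\ll\frac{R^2}{L(R)}\sum_k\frac{\tau(k)}{k\varphi(k)}+R^2\sum_{k>\sqrt R}\frac1{k\varphi(k)}\ll\frac{R^2}{L(R)}.$$

Cauchy–Schwarz gives $\sum_{\mathcal B}\varphi(m)/m\gg R^2/L(R)$. Every $m\in\mathcal B$ exceeds $R^2/4$, so Eq. (10) yields $N\gg R^4/L(R)$. ∎

## 5. Information Analysis below the Threshold: Proof of Theorem 2

In the stated range, powers of $R$ are $e^{o(\lambda)}$. By Eq. (4) and Lemmas 1 and 2, it is enough to prove

$$\min_w\beta(w)=\exp\big(-(\pi+o(1))\lambda\big). \tag{11}$$

### 5.1. The asymptotically optimal superposition

We use the Dolph–Chebyshev window [17]. Let $T_j$ be the Chebyshev polynomials and $x_0=\sec(\pi/R^2)$. Define $w$ by

$$\sum_{x=0}^{N-1}w(x)\,e\Big(\big(x-\tfrac{N-1}2\big)t\Big)=\frac{T_{N-1}(x_0\cos\pi t)}{T_{N-1}(x_0)}.$$

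The weights sum to 1. To see that they are nonnegative, expand

$$T_{N-1}(x_0y)=\sum_k(x_0-1)^k\,y^k\,T_{N-1}^{(k)}(y)/k!.$$

Differentiation and multiplication by $y$ both preserve nonnegative combinations of the $T_j$, and $T_j(\cos\pi t)=\cos j\pi t$.

For $\|t\|_{\mathbb T}\ge R^{-2}$ the numerator has modulus at most 1. Also $\operatorname{arcosh}(\sec u)\ge u$ for $0\le u<\pi/2$. Hence

$$\beta(w)\le1/T_{N-1}(x_0)\le2e^{-\pi(N-1)/R^2}\le5e^{-\pi\lambda}.$$

### 5.2. The converse for every superposition

The quantity $\beta(w)$ controls $\hat w$ only at certain rationals. We first extend this control to an interval, using a lemma proved in the *Appendix*.

**Lemma 3.** *For each $\ell\in(0,\frac1{10})$ there are $\kappa,Y_0>0$ with the following property. If $Y\ge Y_0$ and $1\le K\le\kappa Y^2/\log Y$, there are $K$ products of coprime integers from $[Y,(1+\ell)Y]$ that differ pairwise by at least $\ell Y^2/(136K)$.*

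For any $w$, put $\beta=\beta(w)$ and

$$g(z)=\sum_xw(x)\,e\Big(\big(x-\tfrac{N-1}2\big)z/R^2\Big).$$

Then $g(0)=1$ and $|g(z)|\le e^{\pi\lambda|\operatorname{Im}z|}$. On the real line $|g|$ is even and $|g^{(K)}|\le(\pi\lambda)^K$.

Fix $\eta\in(0,\frac1{10})$, and put $T=e^4/\eta$ and $K=\lceil\eta\lambda\rceil$. Choose $\ell>0$ so small that

$$(1+\ell)^2\le1+\eta,\qquad 2e\pi\ell T/\eta\le e^{-4/\eta}.$$

***5.2.1. Interpolation.*** Let $u\in[1+\eta,T]$. Put $k=\lfloor u/(1+\eta)\rfloor$ and $Y^2=kR^2/u$. Then $Y\ge R/2$ and $(1+\ell)Y\le R$. Since $\lambda=o(R^2/\log R)$, Lemma 3 applies for large $R$ and supplies $m_1,\dots,m_K\in\mathcal M$.

The points $u_j=kR^2/m_j$ satisfy $|g(u_j)|\le\beta$, because $0<k<m_j$. They lie in $I=[(1-2\ell)u,u]$ and are separated by at least $s=|I|/(544K)$. Order them increasingly. The moduli of their Lagrange basis polynomials at $u$ sum to at most

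$$\sum_{j=1}^K\frac{(|I|/s)^{K-1}}{(j-1)!\,(K-j)!}=\frac{(2|I|/s)^{K-1}}{(K-1)!}\le C^K .$$

The interpolation remainder is at most $(\pi\lambda|I|)^K/K!\le(2e\pi\ell T/\eta)^K\le e^{-4\lambda}$. Therefore

$$|g(u)|\le M:=C^K\beta+e^{-4\lambda}\qquad(1+\eta\le|u|\le T). \tag{12}$$

***5.2.2. Continuation to the origin.*** Set

$$G(z)=g(z)\Big(\frac{\sin\eta z}{\eta z}\Big)^{\lceil\lambda\rceil},\qquad a=1+\eta,\qquad \omega=\pi\lambda+\eta\lceil\lambda\rceil.$$

Then $|G(z)|\le e^{\omega|\operatorname{Im}z|}$. For real $|u|\ge T$ the second factor is at most $e^{-4\lambda}$ in modulus. Together with Eq. (12), this gives $|G|\le M$ on both real rays $|u|\ge a$.

Off these rays, $\operatorname{Re}\sqrt{a^2-z^2}\ge|\operatorname{Im}z|$. So $G(z)e^{-\omega\sqrt{a^2-z^2}}$ is bounded and analytic there, with boundary modulus at most $M$. The Phragmén–Lindelöf principle gives

$$1=G(0)\le Me^{\omega a}.$$

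Since $(\pi+\eta)(1+\eta)<4$, we have $e^{\omega a-4\lambda}\le\frac12$ for large $\lambda$. Thus

$$\beta\ge\tfrac12C^{-K}e^{-\omega a}=\exp\big(-(\pi+O(\eta))\lambda-O(1)\big).$$

The constant $C$ does not depend on $\eta$, so letting $\eta\to0$ proves Eq. (11). ∎

## 6. Information Analysis with the Walsh–Hadamard Superposition: Proof of Theorem 3

Now $w(x)=1/N$. Write $E=\Gamma-I$. For $t=\theta'-\theta\ne0$,

$$E_{\theta\theta'}=\frac{e((N-\frac12)t)-e(-t/2)}{2iN\sin\pi t}.$$

The Montgomery–Vaughan inequality [18] states that, for $\gamma$-separated points modulo 1, the matrix with zero diagonal and entries $1/\sin\pi(\theta-\theta')$ has norm at most $1/\gamma$. Applying it to each exponential gives, for $\lambda\ge1$,

$$\|E\|\le1/\lambda,\qquad \sum_{\theta\in\mathcal F}|\psi_\theta\rangle\langle\psi_\theta|\le2I. \tag{13}$$

### 6.1. The Fourier transform does not close the gap

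Take $r=3$, $N=2^n$ and $n\to\infty$, with the QFT as interference operator. The peaks at $N/3$ and $2N/3$ are at distance $1/3$ from the nearest integer. Evaluating the geometric sums gives $q_3(0)\to\frac13$ and

$$\max_{y\ne0}q_3(y)\le\frac13\cdot\frac{27}{4\pi^2}+o(1).$$

Since $S^{vN}_3\le\log3$,

$$\liminf_{n\to\infty}\,(S_3^{Sh}-S_3^{vN})\ge\frac23\log\frac{4\pi^2}{27}>0.25 .$$

The measure of [1] divides the gap by $n$, so it does not detect a constant loss of this kind as $n$ grows.

### 6.2. Upper bound

Apply Lemma 1 with $b=1/\lambda$. It remains to show $H(\mu_\theta)\ll\lambda^{-2}\log\lambda$. We use a weighted estimate in the manner of Stein [19].

Fix $\theta$, and put $v_y=1+R^2\|y-\theta\|_{\mathbb T}$ for $y\in\mathcal F$. Each interval $[j,j+1)$ contains at most two of the $v_y$. Let $\Omega=\operatorname{diag}(v_y^{1/4})$. For $y\ne z$,

$$|E_{yz}|\le\frac1{2N\|y-z\|_{\mathbb T}},\qquad |v_y^{1/4}-v_z^{1/4}|\le\frac{R^2\|y-z\|_{\mathbb T}}{\max(v_y,v_z)^{3/4}}.$$

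So the entries of $\Omega E\Omega^{-1}-E$ have modulus at most $k_{yz}/(2\lambda)$, where $k_{yz}=\max(v_y,v_z)^{-3/4}v_z^{-1/4}$. Splitting each sum at $v_y=v_z$ gives

$$\sum_zk_{yz}v_z^{-1/2}\ll v_y^{-1/2},\qquad\sum_yk_{yz}v_y^{-1/2}\ll v_z^{-1/2}.$$

By Schur's test and Eq. (13), $\|\Omega E\Omega^{-1}\|\ll1/\lambda$. For $\lambda\ge\lambda_0$, the binomial series then gives $\|\Omega(\Gamma^{1/2}-I)\Omega^{-1}\|\ll1/\lambda$. Applying this operator to $|\theta\rangle$ yields

$$\sum_{y\ne\theta}\mu_\theta(y)\,v_y^{1/2}\ll\lambda^{-2}.$$

For $y\ne\theta$, use $-\mu\log\mu\le\mu\log(1/\nu)+\nu$ with $\nu=(\lambda v_y)^{-2}$. For $y=\theta$, use $-\mu\log\mu\le1-\mu$. Summing gives $H(\mu_\theta)\ll\lambda^{-2}\log\lambda$.

### 6.3. Lower bound

Let $\lambda_0\le\lambda\le R/200$, and suppose some $U$ has gap at most $\varepsilon$ for all $r\le R$. Transport all states and projectors by $U$. Only periods in $(R/2,R]$ will be used. Put

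$$\varepsilon'=\varepsilon+R/N\le\varepsilon+\lambda^{-2},\qquad \zeta=\lambda^{-1/2}.$$

***6.3.1. Diagonal projectors.*** Let $p^+=1/r+1/N$ and $d_y=q_r(y)/p^+$. Since $\rho_r\le p^+P_r$, we have $d_y\le(P_r)_{yy}\le1$. Moreover,

$$\sum_yq_r(y)\log(1/d_y)=S_r^{Sh}+\log p^+\le\varepsilon'.$$

Let $Q_r$ project onto the outcomes with $d_y>\zeta$. The terms with $d_y\le\zeta$ give the first bound below. The remaining terms, with $1-d\le\log(1/d)$, give the second:

$$\sum_s\|(I-Q_r)\psi_{s/r}\|^2\le\frac{R\varepsilon'}{\log(1/\zeta)},\qquad \operatorname{Tr}Q_r(I-P_r)\le\frac{R\varepsilon'}\zeta. \tag{14}$$

***6.3.2. Pairs of neighbouring fractions.*** Let $\mathcal P$ be the set of coprime pairs $(r,r')\in(R/2,R]^2$ with $\|N/(rr')\|_{\mathbb T}\ge1/200$.

For fixed $r'$, the numbers $N/(rr')$ lie in an interval of length $2\lambda$ and are $\lambda/R$-separated. At most $4\lambda(R/(100\lambda)+1)\le0.06R$ of them are within $1/200$ of an integer. For large $R$ there are at least $R^2/8$ coprime pairs, so $|\mathcal P|\ge R^2/16$.

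For each pair choose $\theta=s/r$ and $\theta'=s'/r'$ with $\theta-\theta'\equiv1/(rr')\pmod 1$. Both fractions are reduced, and

$$|\langle\psi_\theta|\psi_{\theta'}\rangle|\ge c/\lambda.$$

On a residue class modulo $r'$, the function $e(x\theta)$ is a geometric progression with ratio $e(1/r)$ and at least $N/(2R)$ terms. Its mean has modulus at most $1/\lambda$. Hence $\|P_{r'}\psi_\theta\|\le1/\lambda$, and likewise $\|P_r\psi_{\theta'}\|\le1/\lambda$.

Since $Q_r$ and $Q_{r'}$ commute,

$$c/\lambda\le\|(I-Q_r)\psi_\theta\|+\|(I-Q_{r'})\psi_{\theta'}\|+\|Q_{r'}\psi_\theta\|\,\|Q_r\psi_{\theta'}\|. \tag{15}$$

***6.3.3. Summation.*** For fixed $r$, different values of $r'$ are distinct modulo $r$ and so give different $s$. By Eq. (14) and Cauchy–Schwarz, each of the first two terms in Eq. (15) sums over $\mathcal P$ to at most $R^2\sqrt{\varepsilon'/\log(1/\zeta)}$.

For fixed $r'$, the fractions $\theta$ are distinct elements of $\mathcal F$. Eqs. (13) and (14) give $\sum_\theta\|Q_{r'}(I-P_{r'})\psi_\theta\|^2\le2R\varepsilon'/\zeta$. Consequently

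$$\sum_{\mathcal P}\|Q_{r'}\psi_\theta\|^2\le2R^2/\lambda^2+4R^2\varepsilon'/\zeta .$$

The same bound holds for $Q_r\psi_{\theta'}$. Summing Eq. (15) gives

$$\frac c\lambda\le\sqrt{\frac{8\varepsilon'}{\log\lambda}}+\frac2{\lambda^2}+4\varepsilon'\sqrt\lambda .$$

If $\varepsilon'\le\lambda^{-2}\log\lambda$, the last two terms are $o(1/\lambda)$. So in every case $\varepsilon'\gg\lambda^{-2}\log\lambda$, provided $\lambda_0$ is large. The same bound follows for $\varepsilon$, proving (a).

For (b), apply the lower bound in (a) to the periods up to $R'=\lfloor\sqrt{N/\lambda_0}\rfloor\le R$. For large $N$ we have $\lambda_0\le N/R'^2\le4\lambda_0\le R'/200$. ∎

*Remark.* A small defect is also attainable with polynomially many gates, by standard uncomputation. Let $N=2^n$ and $\lambda\ge\lambda_0$. Apply the inverse QFT, reversibly write the continued-fraction estimate $\tilde\theta\in\mathcal F$ into an ancilla, and undo the transform. Then, controlled on $\tilde\theta$, undo the preparation of $\psi_{\tilde\theta}$.

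On input $\psi_\theta$, the amplitude of $|0\rangle|\theta\rangle$ equals the probability that phase estimation followed by continued fractions returns $\theta$. This is $1-O(1/\lambda)$ [20, §§5.2–5.3]. The proof of Lemma 1, with at most $N^2$ outcomes, gives $\Delta_r=O(n/\lambda)$ for all $r\le R$.

## 7. Physical Interpretation of the Analysis Results

For any prior $\pi_r$ on the period, the measured average state has entropy at least $S(\sum_r\pi_r\rho_r)$. The mutual information between period and outcome is therefore at least $\chi-\max_r\Delta_r$, where $\chi$ is the Holevo quantity. In particular, the gate of Theorem 1 attains the Holevo bound of its ensemble for every prior at once.

| | |
|---|---|
| **1** | The superposition operator decides whether the gap can be closed. It must make $X$ uniform modulo every product of two coprime periods. |
| **2** | The entanglement operator then stores exactly $\log r$ in correlations with the second register. |
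| **3** | The interference operator must map the phase states of all admissible fractions to basis vectors. |

## Conclusions

- Eq. (1) can hold simultaneously for all periods $r\le R$. The least dimension is of order $R^4/L(R)$, in place of the exponential dimension required by a uniform superposition.
- Between the scales $R^2\log R$ and $R^4/\log R$, the optimal defect is $\exp(-(2\pi+o(1))N/R^2)$.
- With the Walsh–Hadamard superposition, no interference operator closes the gap at Shor's register size $N\asymp R^2$. The optimal defect tends to zero when $N/R^2\to\infty$, whereas the gap left by the QFT does not.
- The gates of Theorems 1 and 2 are specified as unitary matrices, and no polynomial circuit size is claimed for them. For unrestricted superpositions, the sharp defect remains open when $N=O(R^2\log R)$ and between $R^4/\log R$ and $N_0(R)$.

## *Appendix.* Separated products of coprime periods: proof of Lemma 3

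**A.** We may assume $K\ge Y^{3/2}$. Otherwise, apply the result to the least multiple $K'\ge Y^{3/2}$ of $K$, and keep every $(K'/K)$-th product. Put

$$h=\frac{\ell Y^2}{136K},\qquad\text{so that}\qquad \frac{\ell\log Y}{136\kappa}\le h\le Y^{1/2}.$$

Let $\mathcal A$ be the set of integers in $[Y,(1+\ell)Y]$. Let $Z$ count the quadruples in $\mathcal A^4$ with $|ab-a'b'|\le h$.

**B.** If $a=a'$, then $b=b'$, which gives $|\mathcal A|^2$ quadruples. Otherwise, by symmetry, take $i=a'-a\in[1,\ell Y]$ and put $j=b-b'$. The condition becomes

$$|aj-ib'|\le h.$$

It forces $|j-i|\le\ell i+h/Y$. So there are at most $2\ell i+2$ values of $j$, all in $[1,2i]$.

Fix $i,j$ and put $d=\gcd(i,j)$. The expression $aj-ib'$ has at most $2h/d+1$ admissible values. Each value fixes $a$ modulo $i/d$, leaving at most $2\ell Yd/i$ choices, and $a$ then determines $b'$. Thus $(i,j)$ contributes at most $2\ell Y(2h+d)/i$ quadruples.

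Using $\sum_{j\le2i}\gcd(i,j)\le2i\tau(i)$, we obtain

$$Z\le|\mathcal A|^2+8\ell Y\sum_{i\le\ell Y}\Big(2\ell h+\frac{2h}i+\tau(i)\Big)\le16\ell^3Y^2h+O(Y^2\log Y).$$

If $\kappa$ is small enough in terms of $\ell$, then $Z\le17\ell^3Y^2h$.

**C.** For large $Y$, the set $\mathcal A^2$ contains at least $\ell^2Y^2/2$ coprime pairs, since their density tends to $6/\pi^2$. Divide the line into half-open cells of length $h$. By Cauchy–Schwarz, the number of cells containing the product of a coprime pair is at least

$$\frac{(\ell^2Y^2/2)^2}{Z}\ge\frac{\ell Y^2}{68h}=2K.$$

Choosing one product from every second occupied cell gives $K$ products separated by at least $h$. ∎
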